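\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Products on weighted modulation spaces]{Product inequalities on weighted modulation spaces in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Chen, Fan and Zhao characterized products into a weighted modulation space $\M_{p,q}$ under the assumption $p\ge1$. We show that their criterion fails for every $p<1$, and replace it by one that is valid for all exponents and all polynomially moderate weights on phase space. As applications, we find the exact range of exponents for unweighted products of any number of factors, and for products of two spaces $\M^s_{p,q}$, with all endpoints. For power weights in both variables, the answer is complete outside an explicit set of parameters of codimension three.
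\end{abstract}

\maketitle

\section{Introduction}

Modulation spaces were introduced by Feichtinger \cite{Fei}, and their theory for exponents below one was developed by Galperin and Samarah \cite{GS}. Most of their applications to nonlinear equations start from an estimate for pointwise products. Such estimates are the subject of this paper.

Let $\mathscr P(\R^d)$ be the class of positive measurable functions $w$ with $w(z+z')\lesssim\langle z'\rangle^Nw(z)$ for some $N$, where $\langle z\rangle=(1+|z|^2)^{1/2}$. Fix $0\ne\phi\in\mathscr S(\R^n)$ and put
\[
V_\phi f(x,\xi)=\int f(y)\overline{\phi(y-x)}e^{-2\pi iy\cdot\xi}\,dy .
\]
For $0<p,q\le\infty$ and $w\in\mathscr P(\R^{2n})$, the modulation space $\M^w_{p,q}$ consists of all $f\in\mathscr S'(\R^n)$ for which
\[
\|f\|_{\M^w_{p,q}}=\big\|\,\|w(x,\xi)V_\phi f(x,\xi)\|_{L_p(dx)}\big\|_{L_q(d\xi)}<\infty .
\]
We write $\M^{m,\omega}_{p,q}$ if $w=\omega(x)m(\xi)$, $\M^{s,t}_{p,q}$ if $w=\langle x\rangle^t\langle\xi\rangle^s$, $\M^s_{p,q}$ if moreover $t=0$, and $\M_{p,q}$ if $w=1$. The space $\ell^w_{p,q}$ on $\Z^n\times\Z^n$ has the corresponding mixed norm, and $\ell_{p,\omega}$ on $\Z^n$ has the norm $\|\omega a\|_p$. For $J\ge2$, the relation
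\begin{equation}\label{main}
\prod_{j=1}^J\M^{w_j}_{p_j,q_j}\subset\M^w_{p,q}
\end{equation}
means that the product of Schwartz functions extends to a bounded multilinear map between these spaces. Throughout, all Lebesgue exponents lie in $(0,\infty]$, and
\[
\alpha=1/p,\qquad\alpha_j=1/p_j,\qquad\beta=1/q,\qquad\beta_j=1/q_j .
\]

We recall what is known. In the Banach range, the unweighted problem was solved by Cordero and Nicola \cite{CN}, and power weights were studied in \cite{TJPT,GFWZ}. Guo, Chen, Fan and Zhao \cite[Theorem 1.3]{GCFZ} proved that, for weights with separated variables and $p\ge1$, \eqref{main} holds if and only if
\begin{equation}\label{scalar}
\ell_{p_1,\omega_1}\cdots\ell_{p_J,\omega_J}\subset\ell_{p,\omega}\quad\text{and}\quad
\ell_{q_1,m_1}*\cdots*\ell_{q_J,m_J}\subset\ell_{q,m}.
\end{equation}
Toft \cite{Toft2} gave sufficient conditions for all exponents and general moderate weights; see also the survey \cite{TT}. For two unweighted factors they read
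\begin{equation}\label{toft}
\alpha\le\alpha_1+\alpha_2,\qquad\beta_1+\beta_2\ge\beta+\max\{1,\alpha,\beta_1,\beta_2\},
\end{equation}
and their sharpness is not addressed there. To our knowledge, the exact range for $p<1$ has not been determined, even without weights. We shall see that \eqref{scalar} is not sufficient and that \eqref{toft} is not necessary.

We now state our results. For sequences on $\Z^n\times\Z^n$, put
\[
T(a_1,\dots,a_J)(x,k)=\sum_{l_1+\dots+l_J=k}a_1(x,l_1)\cdots a_J(x,l_J).
\]
For $\Z^n$-valued random variables $X,L_1,\dots,L_J$ with finite range, put $L=(L_1,\dots,L_J)$, $K=L_1+\dots+L_J$ and
\[
G=H(L|X,K)+\beta H(K)+\alpha H(X|K)-\sum_{j=1}^J\big(\beta_jH(L_j)+\alpha_jH(X|L_j)\big),
\]
where $H$ is the Shannon entropy.

\begin{theorem}[Characterization of product]\label{thm:char}
Let $w,w_j\in\mathscr P(\R^{2n})$. Then \eqref{main} is equivalent to each of the following statements.
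\begin{enumerate}
\item[(a)] $\|T(a_1,\dots,a_J)\|_{\ell^w_{p,q}}\lesssim\prod_j\|a_j\|_{\ell^{w_j}_{p_j,q_j}}$ for all finitely supported $a_j\ge0$.
\item[(b)] $G+\E\log\big(w(X,K)/\prod_jw_j(X,L_j)\big)$ is bounded above, uniformly in $(X,L)$.
\end{enumerate}
\end{theorem}

The next theorem shows how far the criterion \eqref{scalar} extends.

\begin{theorem}[Separation of variables]\label{thm:sep}
Let $\omega,\omega_j,m,m_j\in\mathscr P(\R^n)$, $w=\omega\otimes m$ and $w_j=\omega_j\otimes m_j$. Put $\Omega=\omega/\prod_j\omega_j$ and $1/r=\max\{0,\alpha-1,\alpha-\sum_j\alpha_j\}$.
\begin{enumerate}
\item \eqref{main} implies \eqref{scalar}. If $\Omega\in\ell_r$, the converse holds.
\item If $J=2$ and $\Omega\notin\ell_r$, then \eqref{main} fails for $q_1=q_2=2$, $q=\infty$ and $m=m_1=m_2=1$, although $\ell_2*\ell_2\subset\ell_\infty$.
\end{enumerate}
\end{theorem}

For $p\ge1$, the condition $\Omega\in\ell_r$ is just the first half of \eqref{scalar}, so (1) contains the theorem of \cite{GCFZ}. By (2), that theorem fails for every $p<1$. The correct conditions couple the two groups of exponents.

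\begin{theorem}[Sharpness of unweighted products]\label{thm:unw}
The relation $\prod_{j=1}^J\M_{p_j,q_j}\subset\M_{p,q}$ holds if and only if, for all $S\subset\{1,\dots,J\}$,
\begin{align}
\alpha&\le\sum_{j\in S}\beta_j+\sum_{j\notin S}\alpha_j&&(|S|\ne1),\label{U1}\\
\beta+|S|-1&\le\sum_{j\in S}\beta_j&&(S\ne\emptyset),\label{U2}\\
\alpha+\beta+|S|-1&\le\beta_i+\sum_{j\in S}\beta_j+\sum_{j\ne i}\alpha_j&&(S\neq\emptyset,\ i\notin S).\label{U3}
\end{align}
\end{theorem}

For $J=2$ these conditions are $\alpha\le\alpha_1+\alpha_2$, $\beta\le\min\{\beta_1,\beta_2\}$ and
\[
\beta_1+\beta_2\ge\max\{\alpha,\ \beta+1,\ \beta+\alpha-\alpha_1,\ \beta+\alpha-\alpha_2\}.
\]
For example, $\M_{1,2}\cdot\M_{2,1}\subset\M_{2/3,2}$, whereas \eqref{toft} gives only the target $\M_{2/3,\infty}$.

Finally, we consider power weights:
\begin{equation}\label{power}
\M^{s_1,t_1}_{p_1,q_1}\cdot\M^{s_2,t_2}_{p_2,q_2}\subset\M^{s,t}_{p,q}.
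\end{equation}
Put $\sigma=s/n$, $\sigma_j=s_j/n$, $\tau=(t_1+t_2-t)/n$ and
\begin{gather*}
c=\beta_1+\beta_2,\qquad\gamma=\alpha-\tau,\qquad\mu=\max\{1,\gamma\},\\
\Lambda_1=\max\{1,\beta_1,\beta_2\},\qquad\Lambda_2=\gamma/2,\qquad\Lambda_3=\gamma-\min\{\alpha_1,\alpha_2\},\\
\Lambda=\max\{\Lambda_1,\Lambda_2,\Lambda_3,c-\beta,\gamma-\beta\},\qquad D=\Lambda+\beta-c\ge0.
\end{gather*}
We write $u\succeq v$ if $u\ge0\ge v$ or $u>v>0$. The basic conditions are
\begin{equation}\tag{B}\label{B}
\begin{gathered}
\tau\succeq\alpha-\alpha_1-\alpha_2,\qquad\sigma_j-\sigma\succeq\beta-\beta_j\quad(j=1,2),\\
\sigma_1+\sigma_2\succeq1-c,\qquad\sigma_1+\sigma_2+\tau\succeq\alpha-c .
\end{gathered}
\end{equation}

\begin{theorem}[Power weights]\label{thm:pow}
If \eqref{power} holds, then \eqref{B} holds and $\sigma_1+\sigma_2-\sigma\ge D$. Conversely, \eqref{B} and $\sigma_1+\sigma_2-\sigma>D$ imply \eqref{power}.
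\end{theorem}

In the critical case we need four further conditions, in which $(i,j)$ is $(1,2)$ or $(2,1)$.
\begin{enumerate}
\item[(C1)] $\beta\le c$.
\item[(C2)] If $D>0$ and $s=s_i$, then $\max\{\beta_i,\mu-\beta\}<\Lambda$, and either $\beta<\beta_i$ or
\begin{equation}\label{R1}
\Lambda=\gamma-\alpha_j>1,\qquad0<\alpha_j+\tau\le\min\{\beta,\beta_j\}.
\end{equation}
\item[(C3)] If $D>0$ and $s_1+s_2=0$, then $\max\{\beta_1,\beta_2\}<\Lambda$, and either $c>\mu$ or $\Lambda_3<1<\gamma$.
\item[(C4)] $(\beta,\gamma,\Lambda)\ne(0,1,1)$. Moreover, either at most one of $\Lambda_1,\Lambda_2,\Lambda_3$ equals $\Lambda$, or for some $(i,j)$,
\begin{equation}\label{R2}
\Lambda=\gamma-\alpha_j=\beta_j>\max\{1,\beta_i\},\qquad\alpha_j+\tau\le\min\{\beta,\beta_j,\beta+\sigma\}.
\end{equation}
\end{enumerate}

\begin{theorem}[Power weights, critical case]\label{thm:crit}
Suppose that \eqref{B} holds and $\sigma_1+\sigma_2-\sigma=D$.
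\begin{enumerate}
\item If $\tau=0$, then \eqref{power} holds if and only if {\rm(C1)--(C3)} hold.
\item If $\tau>0$, then {\rm(C1)--(C4)} are necessary for \eqref{power}. They are sufficient if the last inequalities in \eqref{R1} and \eqref{R2} are required to be strict.
\end{enumerate}
\end{theorem}

Thus \eqref{power} is completely characterized when $t=t_1+t_2$, and in particular for the spaces $\M^s_{p,q}$. It is also completely characterized when $p_1=p_2$ or $p\ge1$, since then \eqref{R1} and \eqref{R2} cannot occur with $\tau>0$. What we leave open is the critical case with $\tau>0$ and equality at the end of \eqref{R1} or \eqref{R2}. This is a set of parameters of codimension three.

The Fourier transform turns each of these theorems into a theorem on convolutions of the Wiener amalgam spaces $W_{p,q}$ of \cite{GCFZ}. The roles of $p$ and $q$ are then interchanged, so the new phenomena appear for $q<1$.

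The paper is organized as follows. Section 2 reduces \eqref{main} to (a), and Section 3 reduces (a) to (b). The first step uses standard time-frequency tools; a similar discretization for $\tau$-Wigner distributions is in \cite{GCFZ2}. The second adapts to mixed norms the duality between Brascamp--Lieb inequalities and entropy \cite{CLL,CC}. In Section 4 we solve the unweighted entropy problem. Power weights are treated in Sections 5 and 6.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and scales involved, and $A\sim B$ if $A\lesssim B\lesssim A$. Also, $u_+=\max\{u,0\}$, and $\delta_z$ is the indicator of the point $z$.

\section{First reduction}

For a function $F$ on $\R^{2n}$, let $F^\#(x,k)$ be the supremum of $|F|$ over the unit cube centred at $(x,k)\in\Z^{2n}$. We use the known equivalence \cite{GS,Toft1}
\begin{equation}\label{amalg}
\|f\|_{\M^w_{p,q}}\sim\|(V_\phi f)^\#\|_{\ell^w_{p,q}},
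\end{equation}
valid for every nonzero $\phi\in\mathscr S$. Convolution with a rapidly decreasing sequence is bounded on $\ell^w_{p,q}$, because $w$ is moderate and the $\min\{1,p,q\}$-th power of the norm is subadditive.

\begin{proposition}\label{prop:first}
The relation \eqref{main} is equivalent to {\rm(a)}.
\end{proposition}

\begin{proof}
\textbf{Necessity.} Choose a real nonzero $h\in C_c^\infty((-\frac12,\frac12)^n)$ with $\widehat h\ge0$. Given finitely supported $a_j\ge0$, put
\[
f_j(y)=\sum_{x,l}a_j(x,l)h(y-x)e^{2\pi il\cdot y}.
\]
Then $(V_hf_j)^\#$ is dominated by the convolution of $a_j$ with a rapidly decreasing sequence, so $\|f_j\|_{\M^{w_j}_{p_j,q_j}}\lesssim\|a_j\|_{\ell^{w_j}_{p_j,q_j}}$. The integer translates of $h$ have disjoint supports. Hence, for $(x,k)\in\Z^{2n}$,
\[
V_h(f_1\cdots f_J)(x,k)=\sum_{k'}T(a_1,\dots,a_J)(x,k')\,\widehat{h^{J+1}}(k-k').
\]
All terms are nonnegative and $\widehat{h^{J+1}}(0)>0$. Now \eqref{amalg} gives (a).

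\textbf{Sufficiency.} By monotone convergence, (a) holds for all $a_j\ge0$. Take $\phi$ real and put $\psi=\phi^J$. For $f_j\in\M^{w_j}_{p_j,q_j}$, let $a_j=(V_\phi f_j)^\#$ and
\[
F(y,\cdot)=V_\phi f_1(y,\cdot)*\cdots*V_\phi f_J(y,\cdot).
\]
Splitting the integrals into unit cubes, we find that they converge absolutely and that
\[
F^\#(x,k)\le\sum_{|k-k'|_\infty\le J}T(a_1,\dots,a_J)(x,k').
\]
In particular, $F$ has polynomial growth. The distribution $f=\|\psi\|_2^{-2}V_\psi^*F$ satisfies $|V_\psi f|\lesssim|F|*|V_\psi\psi|$; see \cite[Section 11.3]{Gro}. By \eqref{amalg} and (a), the multilinear map $(f_1,\dots,f_J)\mapsto f$ is bounded. For Schwartz functions we have $F=V_\psi(f_1\cdots f_J)$, and so $f=f_1\cdots f_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Testing (a) on sequences supported at $l=0$, and then at $x=0$, gives \eqref{scalar}. Conversely, put $\tilde\alpha=\alpha-1/r=\min\{\alpha,1,\sum\alpha_j\}$ and $A_j(l)=\|\omega_ja_j(\cdot,l)\|_{p_j}$. Since $\ell_{1/\tilde\alpha}$ is a Banach space, the inequalities of H\"older and Minkowski give
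\[
\|\omega\,T(a_1,\dots,a_J)(\cdot,k)\|_p\le\|\Omega\|_r\,(A_1*\cdots*A_J)(k).
\]
This proves (1).

We recall the sharpness of H\"older's inequality \cite[Lemma 4.4]{GCFZ}:
\begin{equation}\label{holder}
\|\Omega fg\|_{1/y}\lesssim\|f\|_{1/y_1}\|g\|_{1/y_2}\iff\Omega\in\ell_{1/(y-y_1-y_2)_+}.
\end{equation}
Suppose that \eqref{main} holds with the data in (2). The first half of \eqref{scalar} gives $\Omega\in\ell_{1/(\alpha-\alpha_1-\alpha_2)_+}$. Testing (a) on $a_1(x,\cdot)=f_x\delta_x$ and $a_2(x,\cdot)=g_x\delta_{-x}$ gives $\Omega\in\ell_{1/(\alpha-1)_+}$. Therefore $\Omega\in\ell_r$.
\end{proof}

\section{Second reduction}

For $y\ge0$ and a nonzero finitely supported $F\ge0$, the Gibbs variational formula says that
\[
\log\|F\|_{1/y}=\max_Z\big\{\E\log F(Z)+yH(Z)\big\},
\]
where $Z$ runs over the random variables with values in the support of $F$. Applying it first in the outer variable, and then conditionally in the inner one, we get
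\begin{equation}\label{gibbs}
\log\|a\|_{\ell^w_{p,q}}=\max_{(X,K)}\big\{\E\log(wa)(X,K)+\beta H(K)+\alpha H(X|K)\big\}.
\end{equation}

\begin{proposition}\label{prop:second}
The logarithm of the best constant in {\rm(a)} equals the supremum in {\rm(b)}.
\end{proposition}

\begin{proof}
A third application of the Gibbs formula, with $y=1$, to the sum defining $T$ shows that $\log\|T(a_1,\dots,a_J)\|_{\ell^w_{p,q}}$ is the maximum over $(X,L)$ of
\[
\E\log\Big(w(X,K)\prod_ja_j(X,L_j)\Big)+H(L|X,K)+\beta H(K)+\alpha H(X|K).
\]
By \eqref{gibbs},
\[
\E\log(w_ja_j)(X,L_j)\le\log\|a_j\|_{\ell^{w_j}_{p_j,q_j}}-\beta_jH(L_j)-\alpha_jH(X|L_j).
\]
This gives the upper bound for the best constant. Conversely, given $(X,L)$, equality holds in the last display if
\[
(w_ja_j)(x,l)=\mathbb P(L_j=l)^{\beta_j}\,\mathbb P(X=x\,|\,L_j=l)^{\alpha_j}
\]
on the support of $(X,L_j)$ and $a_j=0$ elsewhere. This gives the lower bound.
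\end{proof}

Propositions \ref{prop:first} and \ref{prop:second} prove Theorem \ref{thm:char}. For power weights, the expression in (b) is affine in the parameters, which has the following consequence.

\begin{corollary}\label{cor:convex}
The set of $(\alpha,\alpha_j,\beta,\beta_j,s,s_j,t,t_j)$ for which \eqref{power} holds is convex.
\end{corollary}

\section{Applications for trivial weights}

\begin{lemma}\label{lem:circle}
If $v\in[0,\infty)^{\{0,\dots,J\}}$ and $2\max v_j\le\sum v_j$, then $v=\sum_{|S|\ge2}\lambda_S\one_S$ with $\lambda_S\ge0$ and $\sum\lambda_S=\max v_j$.
\end{lemma}

\begin{proof}
Lay half-open arcs of lengths $v_0,\dots,v_J$ end to end around a circle of length $\max v_j$. No arc covers a point twice, and every point is covered by at least two arcs. Let $\lambda_S$ be the measure of the set of points covered exactly by the arcs in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unw}]
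\textbf{Necessity.} Let $U,U_1,\dots,U_J$ be independent and uniformly distributed on a cube with $N$ lattice points. A nonempty sum of distinct $U_j$ has entropy $\log N+O(1)$. Consider the following three choices, in which all $L_j$ not mentioned vanish.
\begin{itemize}
\item $X=U$ and $L_j=c_jU$ for $j\in S$, where the $c_j$ are nonzero integers with sum zero.
\item $X=0$ and $L_j=U_j$ for $j\in S$.
\item $X=U_i$ and $L_j=U_j$ for $j\in S\cup\{i\}$.
\end{itemize}
In each case $G=\Delta\log N+O(1)$, where $\Delta$ is the left side minus the right side of \eqref{U1}, \eqref{U2} and \eqref{U3}, respectively. Theorem \ref{thm:char} gives $\Delta\le0$.

\textbf{Sufficiency.} We show that $G\le0$. Put $L_0=K$, so that each of $L_0,\dots,L_J$ is determined by the others. With indices running over $0,\dots,J$, write
\[
h=H(X),\quad z=H(L|X),\quad u_j=H(L_j|X),\quad v_j=H(L_j)-u_j,\quad d_i=\sum_{j\ne i}u_j-z.
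\]
Then $0\le u_i\le z$, $d_i\ge0$ and $0\le v_i\le h$. Moreover, $z+v_i\le H(L)\le\sum_{j\ne i}(u_j+v_j)$, so
\begin{equation}\label{poly}
v_i\le d_i+\sum_{j\ne i}v_j .
\end{equation}
Put $\delta=\sum_{j\ge1}\alpha_j-\alpha$, which is nonnegative by \eqref{U1}. Put $b_0=1-\beta$ and $\theta_0=\beta-\alpha$, and for $j\ge1$ put $b_j=\beta_j$ and $\theta_j=\alpha_j-\beta_j$. By the chain rule,
\[
G=z-\sum_jb_ju_j+\sum_j\theta_jv_j-\delta h .
\]
For $S\subset\{0,\dots,J\}$ with $|S|\ge2$ we have
\begin{equation}\label{theta}
\sum_{j\in S}\theta_j\le\delta .
\end{equation}
This is \eqref{U1} if $0\notin S$, and it follows from $\beta\le\beta_j$ if $0\in S$.

Let $v_i$ be the largest $v_j$, and put $\rho=(v_i-\sum_{j\ne i}v_j)_+$ and $\eta=(\theta_i-\delta)_+$. By \eqref{poly}, $\rho\le d_i$. After lowering $v_i$ by $\rho$, we may apply Lemma \ref{lem:circle} and \eqref{theta}. This gives
\[
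\sum_j\theta_jv_j\le\delta(v_i-\rho)+\theta_i\rho\le\delta h+\eta d_i .
\]
Hence $G\le\Phi(u,z)$, where $\Phi$ is the linear function
\[
\Phi(u,z)=z-\sum_jb_ju_j+\eta\Big(\sum_{j\ne i}u_j-z\Big).
\]
Since $\max u_j\le z\le\sum u_j-\max u_j$, Lemma \ref{lem:circle} shows that $(u,z)$ is a nonnegative combination of vectors $(\one_S,|S|-1)$ and $(\one_S,1)$ with $|S|\ge2$. It remains to check that $\Phi\le0$ on these.

For the first type, put $S'=S\setminus\{0\}$. Then
\[
-\Phi(\one_S,|S|-1)=\sum_{j\in S'}\beta_j-|S'|+1-\beta\,\one_{\{0\in S\}}-\eta\,\one_{\{i\notin S\}}.
\]
If the last term vanishes, this is nonnegative by \eqref{U2}. Otherwise we use \eqref{U3} when $i\ge1$, and \eqref{U2} together with $\theta_0-\delta\le\beta$ when $i=0$.

For the second type, $\Phi(\one_S,1)=1-\sum_{j\in S}b_j+\eta(|S\setminus\{i\}|-1)$. For $j\notin\{0,i\}$, \eqref{theta} gives $\theta_i-\delta\le-\theta_j\le b_j$, so $\eta\le b_j$. Consequently, removing a nonzero index from $S$ does not decrease this expression. We may thus assume $|S|=2$, and then the two types coincide.
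\end{proof}

\section{Applications for power weights: necessity}

Put $[l]=\langle l\rangle^n$, and enumerate $\Z^n$ as $z_1,z_2,\dots$ with $[z_x]\sim x$. The first variable of $T$ is only a label, so from now on it runs over the positive integers. Write
\[
\|a\|_{\alpha,\beta;\sigma}=\big\|[l]^\sigma\|a(\cdot,l)\|_{1/\alpha}\big\|_{1/\beta},
\]
and omit $\sigma$ when it is zero. By Theorem \ref{thm:char}, \eqref{power} is equivalent to
\begin{equation}\tag{P}\label{P}
\|x^{-\tau}T(a,b)\|_{\alpha,\beta;\sigma}\lesssim\|a\|_{\alpha_1,\beta_1;\sigma_1}\|b\|_{\alpha_2,\beta_2;\sigma_2}\qquad(a,b\ge0).
\end{equation}
We call $(\sigma,\sigma_1,\sigma_2)$ the \emph{orders} in \eqref{P}. We abbreviate
\[
\|a\|=\|a\|_{\alpha_1,\beta_1},\quad\|b\|=\|b\|_{\alpha_2,\beta_2},\quad\|F\|_*=\|x^{-\tau}F\|_{\alpha,\beta},\quad\kappa=\max\{1,\Lambda_3\}.
\]
For $\Omega=x^{-u}$, the condition in \eqref{holder} reads $u\succeq y-y_1-y_2$. If $u>0$, it implies $u>y-y_1-y_2$. We use this repeatedly. Throughout this section, \eqref{P} is assumed to hold.

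\subsection*{Step 1: condition \eqref{B}}
The four parts of \eqref{B} follow from \eqref{holder} and, in this order, the following tests:
\begin{itemize}
\item $a$ and $b$ supported at $l=0$;
\item one label, with $a$ or $b$ equal to $\delta_0$;
\item one label, keeping only $k=0$ in the output;
\item $a(x,\cdot)=f_x\delta_{z_x}$ and $b(x,\cdot)=g_x\delta_{-z_x}$.
\end{itemize}

\subsection*{Step 2: the scaling condition and (C1)}
Let $Q_\nu=\{0,\dots,\nu-1\}^n$ and $N=\nu^n$. Suppose that $a$ and $b$ are supported in $|l|\le C\nu$. Translating both by a vector of length about $10C\nu$, we get
\begin{equation}\label{loc}
\|T(a,b)\|_*\lesssim N^{\sigma_1+\sigma_2-\sigma}\|a\|\|b\|.
\end{equation}
Call such a pair a \emph{model of side $\nu$ and type $\lambda$} if it uses $R$ labels, $T(a,b)(x,k)\gtrsim1$ for all these labels and all $k\in Q_\nu$, and
\[
\|a\|\|b\|\lesssim R^\gamma N^{c-\lambda}.
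\]
For $\nu$ a power of $4$, we have the following models and their symmetric counterparts.
\begin{enumerate}
\item[(i)] $\lambda=\beta_2$, $R=1$: $a=\one_{Q_\nu}$ and $b=\delta_0$.
\item[(ii)] $\lambda=1$, $R=1$: $a=\one_{Q_\nu}$ and $b=N^{-1}\one_{Q_\nu-Q_\nu}$.
\item[(iii)] $\lambda=\gamma-\alpha_2$, $R=N$: $a(u,\cdot)=\delta_u$ and $b(u,\cdot)=\one_{Q_\nu-Q_\nu}$, with labels $u\in Q_\nu$.
\item[(iv)] $\lambda=\gamma/2$, $R=N^{1/2}$: $a(u,\cdot)=\one_{A_u}$ and $b(u,\cdot)=\one_{B_u}$, with labels $u\in Q_m$, where $\nu=m^2$ and
\[
A_u=u+m\{-m,\dots,m\}^n,\qquad B_u=mu-Q_m .
\]
The $A_u$ are pairwise disjoint, so are the $B_u$, and $A_u+B_u\supset Q_{m^2}$.
\end{enumerate}
Numbering the labels $1,\dots,R$ gives $\|T(a,b)\|_*\gtrsim R^\gamma N^\beta$. So \eqref{loc} yields $\sigma_1+\sigma_2-\sigma\ge\lambda+\beta-c$. The pair $a=b=\delta_0$ gives the same with $\lambda=c-\beta$. The pair $a(u,\cdot)=\delta_u$, $b(u,\cdot)=\delta_{-u}$, $u\in Q_\nu$, gives it with $\lambda=\gamma-\beta$. Hence $\sigma_1+\sigma_2-\sigma\ge D$.

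From now on, assume equality. One of the above pairs, translated as in \eqref{loc}, then makes the two sides of \eqref{P} comparable for every $\nu$. Normalize $M$ such pairs with rapidly increasing $\nu$, and add them. The frequency supports are disjoint, so $M^\beta\lesssim M^c$. This is (C1).

\subsection*{Step 3: condition (C2)}
Let $D>0$ and $s=s_1$, so that $\sigma_2=D$ and $\beta\le\beta_1$. Translating $a$ to infinity shows that \eqref{P} holds with orders $(0,0,D)$. Step 1 for these orders gives $D>\beta-\beta_2$ and $D>\mu-c$, that is, $\max\{\beta_1,\mu-\beta\}<\Lambda$. Since also $\beta_2\le c-\beta<\Lambda$ and $\gamma/2\le\max\{\beta,\gamma-\beta\}<\Lambda$, we have
\begin{equation}\label{Lk}
\Lambda=\kappa .
\end{equation}

Suppose that $\beta=\beta_1$, so $D=\Lambda-\beta_2$. In the following tests, $Q$ is a centred cube. We divide by $|Q|^\beta$ and let $Q$ increase to $\Z^n$.

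One label with $a=\one_Q$ gives $\|b\|_1\lesssim\|[l]^Db\|_{q_2}$, so $\Lambda>1$. The pair $a(x,\cdot)=f_x\one_Q$, $b(x,\cdot)=g_x\delta_{z_x}$ gives $D+\tau>\alpha-\alpha_1-\beta_2$, so $\Lambda>\gamma-\alpha_1$. Therefore $\Lambda=\gamma-\alpha_2$.

If $\alpha_2=\tau=0$, take $a(x,\cdot)=\delta_{z_x}$ and $b(x,\cdot)=g$ for $z_x\in Q$. We get $\|g\|_p\lesssim\|[l]^Dg\|_{q_2}$. Hence $D>\alpha-\beta_2=D$, which is absurd.

Finally, let $M=m^n$, choose widely separated integers $\nu_u$ for $u\in Q_m$, and put $R_u=\nu_u^n$. Use labels $(u,v)$ with $v\in Q_{\nu_u}$, numbered within $[R_u,2R_u)$. Put $P_u=\{m\nu_u,\dots,2m\nu_u-1\}^n$ and
\[
a((u,v),\cdot)=\one_{Q\cap(u+mv+m\nu_u\Z^n)},\qquad b((u,v),\cdot)=R_u^{-\gamma}\one_{P_u}.
\]
The supports in $a$ are disjoint, so $\|a\|\le|Q|^\beta$. Also $\|b\|_{\alpha_2,\beta_2;D}\sim M^{\Lambda+\beta_2}$. For $k\in Q$ away from the boundary, $T(a,b)((u,v),k)=R_u^{-\gamma}$, and so
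\[
\|x^{-\tau}T(a,b)(\cdot,k)\|_p\sim M^\alpha .
\]
Thus $\alpha\le\Lambda+\beta_2$. Now replace $P_u$ by $P_u\cap(-u+m\Z^n)$. The norm of $b$ becomes $\sim M^\Lambda$, and the output is unchanged for $k\in m\Z^n$. Thus $\alpha-\beta\le\Lambda$. Since $\alpha-\Lambda=\alpha_2+\tau$, we have proved \eqref{R1}.

\subsection*{Step 4: condition (C3)}
Let $D>0$ and $s_1+s_2=0$, so that $\sigma=-D$ and $c\ge\mu$. Translating $a$ by $z$ and $b$ by $-z$, with $z\to\infty$, gives \eqref{P} with orders $(-D,0,0)$. Step 1 yields $D>\beta-\beta_j$ for $j=1,2$, that is, $\max\{\beta_1,\beta_2\}<\Lambda$. Since $\gamma\le c$, \eqref{Lk} holds again.

Suppose that $c=\mu$. If $c=1$, then $\Lambda=1$ and $D=\beta$. One label with $a=b=\one_Q$ then gives $[k]^{-\beta}\in\ell_q$, which is false. Hence $c=\gamma>1$, and \eqref{B} forces $\tau=0$. Take $a(x,\cdot)=\delta_{z_x}$ and $b(x,l)=g(l+z_x)$ for $z_x\in Q$. As $Q$ increases, we get $\|[k]^{-D}g\|_q\lesssim\|g\|_{p_2}$. So $D>\beta-\alpha_2$, that is, $\Lambda>\gamma-\alpha_2$. By symmetry, $\Lambda_3<\Lambda=1$.

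\subsection*{Step 5: condition (C4)}
Let $\tau>0$. For $x\le\sqrt N$, choose disjoint sets $E_x\subset Q_\nu$ with $|E_x|\sim N/(x\log N)$, and points $y_x\in E_x$. In each of the following cases, the given pair violates \eqref{loc} by a factor $(\log N)^\tau$:
\[
\begin{array}{lll}
(\beta,\gamma,\Lambda)=(0,1,1):&a(x,\cdot)=\one_{E_x},&b(x,\cdot)=\one_{-E_x};\\[2pt]
\Lambda=\gamma-\alpha_2=1:&a(x,\cdot)=\one_{E_x},&b(x,\cdot)=x^{-\alpha_2}\one_{Q_\nu-Q_\nu};\\[2pt]
\Lambda=\gamma-\alpha_2=\beta_1:&a(x,\cdot)=x^{-\beta_1}\delta_{y_x},&b(x,\cdot)=x^{-\alpha_2}\one_{Q_\nu-Q_\nu}.
\end{array}
\]
Indeed, $x^{-\tau}T(a,b)(x,k)$ is comparable to a constant multiple of $x^{-\alpha}$, whose $\ell_p$ norm is $\sim(\log N)^\alpha$. Here $k=0$ in the first case and $k\in Q_\nu$ in the other two. So these cases, and their symmetric counterparts, cannot occur.

Suppose that two of $\Lambda_1,\Lambda_2,\Lambda_3$ equal $\Lambda$. We then have two families of models of type $\Lambda$, in which $R$ is a different power of $N$. Given models of the same type with sides $\nu'$ and $\nu''$, the formula
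\[
a((x',x''),l)=\sum_{l'+\nu'l''=l}a'(x',l')a''(x'',l''),
\]
and the same formula for $b$, define a model of that type with side $\nu'\nu''$ and $R'R''$ labels. This is because each $l$ has $O(1)$ representations. We combine one model from each family, keeping $\nu=\nu'\nu''$ fixed and varying $\nu'$. For any $M=m^n$ and large $\nu$, this gives models $(a_u,b_u)$, $u\in Q_m$, of side $\nu$, whose numbers of labels $R_u$ are distinct powers of $2$. Number the labels within $[R_u,2R_u)$, and normalize so that
\[
\|a_u\|\lesssim1,\qquad\|b_u\|\lesssim N^{c-\Lambda},\qquad T(a_u,b_u)\gtrsim R_u^{-\gamma}\ \text{ on }Q_\nu .
\]
Put
\[
a(x,l)=\sum_u\sum_{y\in A_u}a_u(x,l-\nu y),\qquad b(x,l)=\sum_u\sum_{y\in B_u}b_u(x,l-\nu y).
\]

First take the sets $A_u,B_u$ from (iv). Then $\|a\|\|b\|\lesssim M^{2c}N^{c-\Lambda}$ and $\|T(a,b)\|_*\gtrsim M^\alpha(M^2N)^\beta$. So \eqref{loc}, with side $m^2\nu$, gives $\alpha\le2\Lambda$.

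Next take $A_u=\{u\}$ and $B_u=\{-u\}$. Then $\|a\|\|b\|\lesssim M^cN^{c-\Lambda}$ and $\|T(a,b)\|_*\gtrsim M^\alpha N^\beta$. So \eqref{loc}, with side $m\nu$, gives $\alpha\le\Lambda+\beta$. We may instead translate $a$ by $z$ and $b$ by $z'-z$, where $|z|$ and $|z'|$ are large multiples of $m\nu$ and $\nu$. Then \eqref{P} gives $\alpha\le c+\sigma_1+\sigma_2=\Lambda+\beta+\sigma$.

Since $\gamma<\alpha\le2\Lambda$, we have $\Lambda_2<\Lambda$. So $\Lambda=\Lambda_1=\gamma-\alpha_j$ for some $j$. The cases $\Lambda=1$ and $\Lambda=\beta_i$ were excluded above. Hence $\Lambda=\beta_j$, and the three bounds on $\alpha$ give \eqref{R2}. This completes the proof of necessity in Theorems \ref{thm:pow} and \ref{thm:crit}.

\begin{remark}
The requirement $q_1,q_2\ne1$, which (C3) imposes in the Banach range, is absent from condition $\mathcal A_4$ as printed in \cite[Lemma 4.7]{GCFZ}. It is needed. For $n=1$, Step 4 shows that $\ell_{1,\langle\cdot\rangle^{-1/4}}*\ell_{2,\langle\cdot\rangle^{1/4}}\not\subset\ell_{1,\langle\cdot\rangle^{-1/2}}$.
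\end{remark}

\section{Applications for power weights: sufficiency}

If $\tau=0$ and $\alpha\le\alpha_1+\alpha_2$, Theorem \ref{thm:unw} gives
\begin{equation}\label{unw}
\|x^{-\tau}T(a,b)\|_{\alpha,y}\lesssim\|a\|_{\alpha_1,y_1}\|b\|_{\alpha_2,y_2}
\end{equation}
whenever $0\le y\le\min\{y_1,y_2\}$ and $y_1+y_2\ge\max\{\mu,\kappa+y\}$. For $(y,y_1,y_2)=(\beta,\beta_1,\beta_2)$, these conditions are equivalent to $D=0$.

\subsection{Block estimates and their summation}

\begin{lemma}\label{lem:block}
Let $\tau=0$, $\alpha\le\alpha_1+\alpha_2$ and $1\le N_0\lesssim N$. Put $d_0=(\mu-c)_+$ and $d_j=(\beta-\beta_j)_+$ for $j=1,2$.
\begin{enumerate}
\item If $a$ and $b$ are supported in $[l]\lesssim N$, then
\[
\|\one_{\{[k]\lesssim N_0\}}T(a,b)\|_*\lesssim N_0^D(N/N_0)^{d_0}\|a\|\|b\| .
\]
\item If $a$ is supported in $[l]\lesssim N$ and $b$ in $[l]\lesssim N_0$, then
\[
\|T(a,b)\|_*\lesssim N_0^D(N/N_0)^{d_1}\|a\|\|b\|.
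\]
The symmetric statement holds with $d_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tilde c=\max\{c,\mu\}$ and $y=\tilde c-\Lambda$. By the definition of $\Lambda$, we have $\Lambda\le\tilde c\le\Lambda+\beta$, $\tilde c\le2\Lambda$ and $\beta_j\le\Lambda$. Hence $0\le y\le\beta$ and
\[
\max\{y,\beta_1\}+\max\{y,\beta_2\}\le\tilde c .
\]
Choose $y_j\ge\max\{y,\beta_j\}$ with $y_1+y_2=\tilde c$. Then \eqref{unw} applies. H\"older's inequality in frequency costs the factor $N_0^{\beta-y}N^{\tilde c-c}=N_0^D(N/N_0)^{d_0}$, which proves (1).

For (2), split $a$ into $O(N/N_0)$ pieces supported on cubes of volume about $N_0$. After a translation, (1) with $N=N_0$ applies to each piece. The outputs have bounded overlap, so they are summed in $\ell_q$. Passing from $\ell_q$ to $\ell_{q_1}$ costs $(N/N_0)^{d_1}$.
\end{proof}

Let $a_i$ be the restriction of $a$ to $\Pi_i=\{2^i\le[l]<2^{i+1}\}$, and define $b_j$ likewise. Split $T=T_0+T_1+T_2$, where $T_0$, $T_1$ and $T_2$ collect the terms $T(a_i,b_j)$ with $|i-j|\le C$, $j<i-C$ and $i<j-C$, respectively. Here $C$ is so large that $[k]\sim2^i$ in the terms of $T_1$. Put
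\[
e=\sigma_1+\sigma_2-\sigma-D,\qquad e_0=\sigma_1+\sigma_2-d_0,\qquad e_j=\sigma_j-\sigma-d_j\quad(j=1,2).
\]
With $d_0,d_1,d_2$ as in Lemma \ref{lem:block}, \eqref{B} implies that $e_j>0$ unless $s=s_j$, and that $e_0>0$ unless $s_1+s_2=0$.

\begin{lemma}\label{lem:sum}
Let $\tau\ge0$, and suppose that the estimates of Lemma \ref{lem:block} hold with some exponents $d_0,d_1,d_2$. Assume that $e>0$, or that $e=0$ and $\beta\le c$. If $\iota\in\{0,1,2\}$ and $e_\iota>0$, then $T_\iota$ satisfies \eqref{P}.
\end{lemma}

\begin{proof}
Put $A_i=2^{i\sigma_1}\|a_i\|$ and $B_j=2^{j\sigma_2}\|b_j\|$. For the terms of $T_1$ and $T_0$, respectively,
\begin{equation}\label{pieces}
2^{k\sigma}\|\one_{\Pi_k}T(a_i,b_j)\|_*\lesssim
\begin{cases}2^{-ej-e_1(i-j)}A_iB_j,&|k-i|\lesssim1,\\ 2^{-ek-e_0(i-k)}A_iB_j,&k\le i+O(1),\end{cases}
\end{equation}
and the left side vanishes for other $k$. Sum over $i,j$, using the subadditivity of $\|\cdot\|_*^{\min\{1,p,q\}}$. If $e>0$, the result is $\lesssim2^{-\eps k}\sup A_i\sup B_j$ for some $\eps>0$. If $e=0$, it is
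\[
\lesssim\sup_i2^{-\eps|i-k|}A_i\cdot\sup_j2^{-\eps|j-k|}B_j ,
\]
a product of sequences in $\ell_{q_1}$ and $\ell_{q_2}$. In both cases we may take the $\ell_q$ norm in $k$. The operator $T_2$ is symmetric to $T_1$.
\end{proof}

By positivity, if $s=s_1$, then the bound for $T_1$ follows from \eqref{P} with orders $(0,0,\sigma_2)$. If $s_1+s_2=0$, the bound for $T_0$ follows from \eqref{P} with orders $(\sigma,0,0)$.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:pow}]
First let $\tau=0$. By Lemma \ref{lem:sum} and symmetry, two cases remain.

If $s=s_1$, then $\beta\le\beta_1$ and $e_1=0$. Since $e>0$, the first line of \eqref{pieces} sums to at most a multiple of $\sup_{|i-k|\lesssim1}A_i\sup_jB_j$. This lies in $\ell_{q_1}\subset\ell_q$.

If $s_1+s_2=0$, then $c\ge\mu$, and \eqref{unw} holds for $(y,y_1,y_2)=(\beta-D,\beta_1,\beta_2)$. As $-\sigma>D$, H\"older's inequality gives \eqref{P} with orders $(\sigma,0,0)$.

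Now let $\tau>0$, and put $\gamma'=(\gamma+\eps)_+$ with $\eps>0$ small. H\"older's inequality gives
\begin{equation}\label{hold2}
\|x^{-\tau}f\|_p\lesssim\|f\|_{1/\gamma'} .
\end{equation}
By \eqref{B}, $\gamma<\alpha_1+\alpha_2$ and $\gamma-c<\sigma_1+\sigma_2$. So the hypotheses persist when $(\alpha,\tau)$ is replaced by $(\gamma',0)$, and the first case applies.
\end{proof}

\subsection{Three endpoint estimates}
We write $F^*$ for the decreasing rearrangement of $F$, and $\mathsf M$ for the Hardy--Littlewood maximal operator on $\Z^n$. The Lorentz norm of a sequence $a$ of two variables is that of $l\mapsto\|a(\cdot,l)\|$, with the appropriate inner norm. The first lemma is a form of bilinear real interpolation, in the spirit of O'Neil \cite{ON} and Janson \cite{Jan}.

\begin{lemma}\label{lem:lor}
Let $\tau\ge0$, and suppose that \eqref{unw} holds whenever
\begin{equation}\label{open}
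y=y_1+y_2-\kappa,\qquad\mu-\kappa<y<\min\{y_1,y_2\}.
\end{equation}
Then, for these exponents and $1/r\le1/r_1+1/r_2$, the map $x^{-\tau}T$ is bounded from $\ell_{1/y_1,r_1}(\ell_{p_1})\times\ell_{1/y_2,r_2}(\ell_{p_2})$ to $\ell_{1/y,r}(\ell_p)$.
\end{lemma}

\begin{proof}
Order the frequencies by decreasing $\|a(\cdot,l)\|_{p_1}$. Let $a^i$ be the part of $a$ with ranks in $[2^i,2^{i+1})$, and put $A_i=2^{iy_1}\max_l\|a^i(\cdot,l)\|_{p_1}$. The Lorentz norm of $a$ is comparable to $\|A\|_{r_1}$. Define $b^j$ and $B_j$ likewise. Let $F(k)=\|x^{-\tau}T(a,b)(\cdot,k)\|_p$, and define $F_{ij}$ in the same way from $a^i,b^j$.

The conditions \eqref{open} are stable under small changes of $y_1,y_2$. So \eqref{unw} and Chebyshev's inequality give
\[
F_{ij}^*(\lambda)\lesssim\lambda^{-y}(2^i/\lambda)^{\pm\eps}(2^j/\lambda)^{\pm\eps}A_iB_j
\]
for all four choices of signs. For $m\in\Z$, put $\lambda_{ij}=c_\eta2^{m-\eta(|i-m|+|j-m|)}$, with $c_\eta$ chosen so that $\sum\lambda_{ij}\le2^m$. With $\rho=\min\{1,p\}$, we have $F^*(2^m)^\rho\le\sum F_{ij}^*(\lambda_{ij})^\rho$. For small $\eta>0$, it follows that
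\[
2^{my}F^*(2^m)\lesssim\sup_i2^{-\eps|i-m|/4}A_i\cdot\sup_j2^{-\eps|j-m|/4}B_j .
\]
Now take the $\ell_r$ norm in $m$.
\end{proof}

The next two estimates have no counterpart for $p\ge1$.

\begin{lemma}\label{lem:end1}
Let $\tau=0$, $\beta=\beta_1$ and $\alpha=\kappa+\alpha_2$. Suppose that $\max\{1,\beta\}<\kappa\le\alpha_1$, $0<\alpha_2<\beta$ and $\alpha_2\le\beta_2\le\kappa$. Then \eqref{P} holds with orders $(0,0,\kappa-\beta_2)$.
\end{lemma}

\begin{proof}
For $\beta_2=\kappa$ this is \eqref{unw}. By Corollary \ref{cor:convex}, we may therefore assume $\beta_2=\alpha_2$. Put $r=1/\kappa$, so that $p<r<1$, and put $D=\kappa-\beta_2$. The function $g(x)=\|[l]^Db(x,l)\|_{q_2}$ satisfies $\|g\|_{p_2}=\|b\|_{\alpha_2,\beta_2;D}$.

Let $E\subset\Z^n$ be finite. Fix $x$, $l$ and $\lambda>0$, and suppose that $b(x,k-l)>\lambda$ for $N$ points $k\in E$. Since
\[
\#\{k\in E:[k-l]\le\rho\}\lesssim\rho\,\mathsf M\one_E(l),
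\]
at least half of these points satisfy $[k-l]\gtrsim N/\mathsf M\one_E(l)$. Hence $g(x)\gtrsim\lambda N^{\beta_2}(N/\mathsf M\one_E(l))^D$, which says that
\[
\|b(x,\cdot-l)\|_{\ell_{r,\infty}(E)}\lesssim g(x)\,\mathsf M\one_E(l)^D .
\]
For $0<r<1$, the inequality of Stein, Taibleson and Weiss \cite{STW} states that $\|\sum f_l\|_{r,\infty}^r\lesssim\sum\|f_l\|^r_{r,\infty}$. Combining it with Kolmogorov's inequality, we get
\[
\|T(a,b)(x,\cdot)\|_{\ell_p(E)}\lesssim|E|^{\alpha-\kappa}g(x)\,\big\|a(x,\cdot)(\mathsf M\one_E)^D\big\|_r .
\]
Take the $\ell_p$ norm in $x$, and use H\"older's inequality and $p_1\le r$. With $F(k)=\|T(a,b)(\cdot,k)\|_p$ and $A(l)=\|a(\cdot,l)\|_{p_1}$, we obtain
\[
\|F\|_{\ell_p(E)}\lesssim|E|^{\alpha-\kappa}\|g\|_{p_2}\|A\|_q\big\|(\mathsf M\one_E)^D\big\|_{1/(\kappa-\beta)}\lesssim|E|^{\alpha-\beta}\|g\|_{p_2}\|A\|_q .
\]
The last step is the maximal theorem, which applies because $D>\kappa-\beta$. Thus $\|F\|_{q,\infty}\lesssim\|g\|_{p_2}\|A\|_q$ for every $q$ with $\alpha_2<1/q<\kappa$. The Marcinkiewicz theorem, applied to the quasi-subadditive map $a\mapsto F$, gives the strong estimate.
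\end{proof}

\begin{lemma}\label{lem:end2}
Let $\tau=0$, $1<c=\alpha\le\alpha_1+\alpha_2$ and $\max\{\beta_1,\beta_2,\Lambda_3\}<1$. If $\alpha-1\le\beta\le\alpha$, then \eqref{P} holds with orders $(\alpha-1-\beta,0,0)$.
\end{lemma}

\begin{proof}
For $\beta=\alpha-1$ this is \eqref{unw}. By Corollary \ref{cor:convex}, we may assume $\beta=\alpha$, so that $q=p<1$. We claim that, for $f,g\ge0$ on $\Z^n$,
\begin{equation}\label{sparse}
\|[k]^{-1}f*g\|_p\lesssim\|\Psi\|_p,\qquad\text{where }\Psi(l)=\mathsf Mf(l)\,\mathsf Mg(-l).
\end{equation}
Partition $\Z^n$ into cubes $P$ of side $2^j$, and put $N=2^{jn}$. Then
\[
\sum_{|k|_\infty\le2^j}f*g(k)\lesssim N^2\sum_P\min_P\Psi\le N^2\sum_{i\ge1}\Psi^*(iN)\lesssim N\sum_{m\ge j}2^{mn}\Psi^*(2^{mn}),
\]
where $\Psi^*(i)$ denotes the $i$-th largest value of $\Psi$. By H\"older's inequality and $p<1$,
\[
N^{-p}\sum_{|k|_\infty\le2^j}(f*g(k))^p\lesssim2^{jn(1-p)}\sum_{m\ge j}2^{mnp}\Psi^*(2^{mn})^p .
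\]
Summing over $j\ge0$ proves \eqref{sparse}.

The hypotheses give $0<\beta_j<1$. They also allow us to choose $\alpha_j'\le\alpha_j$ with $0<\alpha_j'<1$ and $\alpha'_1+\alpha'_2=\alpha$. Apply \eqref{sparse} for each $x$, and then H\"older's inequality in both variables:
\[
\|T(a,b)\|_{\alpha,\alpha;-1}\lesssim\|\mathsf Ma\|_{\alpha_1',\beta_1}\|\mathsf Mb\|_{\alpha_2',\beta_2}.
\]
By the Fefferman--Stein inequality \cite{FS}, $\mathsf M$ is bounded on $\ell_u(\ell_v)$ for $1<u,v<\infty$. So the right side is $\lesssim\|a\|\|b\|$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:crit}\,(1)]
If $D=0$, then \eqref{B} forces $\sigma=\sigma_1=\sigma_2=0$, and \eqref{unw} applies. Let $D>0$. By Lemma \ref{lem:sum} and symmetry, two cases remain. In both, the conditions give $\Lambda=\kappa$, as in Steps 3 and 4 of Section 5.

If $s=s_1$, we need \eqref{P} with orders $(0,0,D)$. When $\beta=\beta_1$, this is Lemma \ref{lem:end1}. When $\beta<\beta_1$, (C2) shows that $(y,y_1,y_2)=(\beta,\beta_1,\beta_2+D)$ satisfies \eqref{open}. We have $\|g\|_{1/y_2,\infty}\lesssim\|[l]^Dg\|_{q_2}$. So Lemma \ref{lem:lor}, with $(r,r_1,r_2)=(q,q_1,\infty)$, gives the result.

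If $s_1+s_2=0$, we need \eqref{P} with orders $(-D,0,0)$. When $c=\mu$, this is Lemma \ref{lem:end2}. When $c>\mu$, (C3) shows that $(y,y_1,y_2)=(\beta-D,\beta_1,\beta_2)$ satisfies \eqref{open}. By rearrangement, $\|[k]^{-D}F\|_q\lesssim\|F\|_{1/y,q}$. So Lemma \ref{lem:lor}, with $(r,r_1,r_2)=(q,q_1,q_2)$, gives the result; this choice is allowed by (C1).
\end{proof}

\subsection{The critical case with $\tau>0$}
We remove the weight $x^{-\tau}$ in two ways. For $\rho>0$ and $0<\eps<\tau$,
\begin{equation}\label{cut}
\|x^{-\tau}\one_{\{x\le\rho\}}\|_{1/(\tau+\eps)}\lesssim\rho^\eps,\qquad\|x^{-\tau}\one_{\{x>\rho\}}\|_{1/(\tau-\eps)}\lesssim\rho^{-\eps}.
\end{equation}
First, use \eqref{cut} with H\"older's inequality for each $k$, optimize in $\rho$, and then apply H\"older's inequality in $k$. If $\eps<\gamma$ and $|\theta|\eps\le\beta$, we get an inequality of Carlson type:
\begin{equation}\label{carlson}
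\|F\|_*\lesssim\|F\|_{\gamma+\eps,\beta+\theta\eps}^{1/2}\,\|F\|_{\gamma-\eps,\beta-\theta\eps}^{1/2}.
\end{equation}
Second, let $\beta_2>\eps$ and $\|b\|_{\alpha_2,\beta_2;\sigma_2}=1$. Split $x^{-\tau}b=b^++b^-$ according as $x\le\rho(l)$ or $x>\rho(l)$, where $\rho(l)=([l]^{\sigma_2}\|b(\cdot,l)\|_{p_2})^{-q_2}$. Then \eqref{cut} gives
\begin{equation}\label{split}
\|b^\pm\|_{\alpha_2+\tau\pm\eps,\ \beta_2\mp\eps;\ \sigma_2}\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:notie}
Let $\tau>0$, $\gamma<\alpha_1+\alpha_2$ and $(\beta,\gamma,\Lambda)\ne(0,1,1)$. Suppose that at most one of $\Lambda_1,\Lambda_2,\Lambda_3$, and at most one of $c-\beta,\gamma-\beta$, equals $\Lambda$. Then the estimates of Lemma \ref{lem:block} hold with each $d_\iota$ increased by an arbitrarily small amount. If $D=0$, then $\|T(a,b)\|_*\lesssim\|a\|\|b\|$.
\end{lemma}

\begin{proof}
If $\Lambda_2,\Lambda_3,\gamma-\beta<\Lambda$, use \eqref{hold2}; replacing $\gamma$ by $\gamma'$ does not change $D$. Otherwise $\gamma\ge1$. Let $h\in\{0,\frac12,1\}$ be the coefficient of $\gamma$ in the $\Lambda_k$ that equals $\Lambda$. Let $h'\in\{0,1\}$ be its coefficient in whichever of $c-\beta,\gamma-\beta$ equals $\Lambda$. Put $\theta=h'-h$ if both exist, and $\theta=0$ otherwise.

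If $\beta=0$, then $\theta=0$. Indeed, suppose that both $h$ and $h'$ exist. Then either $\Lambda=c>\gamma$ and $h=h'=0$, or $\Lambda=\gamma>\max\{1,c\}$ and $h=h'=1$.

By the choice of $\theta$, $D$ is an affine function of $\eps$ along the line $(\gamma+\eps,\beta+\theta\eps)$ near $\eps=0$. Apply Lemma \ref{lem:block} to the two factors in \eqref{carlson}; the two values of $D$ average to $D$. If $D=0$, both values vanish, and we apply \eqref{unw} instead.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:crit}\,(2)]
By \eqref{B}, $\gamma<\alpha_1+\alpha_2$. Also, $c-\beta=\gamma-\beta=\Lambda$ is impossible: it would give $D=0$, hence $\sigma_1+\sigma_2=0$ and $\tau\succeq\alpha-c=\tau$.

\emph{Case 1: at most one of $\Lambda_1,\Lambda_2,\Lambda_3$ equals $\Lambda$.} We follow the proof of part (1). Lemma \ref{lem:notie} settles the case $D=0$ and supplies the block estimates for Lemma \ref{lem:sum}.

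Where Lemma \ref{lem:lor} is used, we have $\Lambda=\kappa$, and hence $\Lambda_3\ne1$. For exponents satisfying \eqref{open}, we have $y>0$, $y_j<\kappa$ and $\gamma<y_1+y_2$. So Lemma \ref{lem:notie} applies to these exponents, with $D=0$, and gives the hypothesis of Lemma \ref{lem:lor}.

Lemma \ref{lem:end2} is not needed, since its case forces $\tau=0$. In the remaining case $s=s_1$, $\beta=\beta_1$, we have
\[
0<\alpha_2+\tau<\min\{\beta,\beta_2\},\qquad\max\{1,\beta,\beta_2\}<\kappa<\alpha_1 .
\]
Write $x^{-\tau}T(a,b)=T(a,b^+)+T(a,b^-)$. By \eqref{split}, it suffices to apply Lemma \ref{lem:end1} with $(\alpha_2,\beta_2,\kappa)$ replaced by $(\alpha_2+\tau\pm\eps,\beta_2\mp\eps,\kappa\mp\eps)$.

\emph{Case 2: \eqref{R2} holds with strict inequality, say for $j=2$.} Here $D=\beta-\beta_1$ and $\alpha_1>\beta_2$. Consider the two problems in which $(\alpha_2,\beta_2,\tau)$ is replaced by $(\alpha_2+\tau\pm\eps,\beta_2\mp\eps,0)$. Each of
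\[
1,\quad\beta_1,\quad\alpha/2,\quad\alpha-\beta,\quad\alpha-\alpha_1
\]
is less than $\beta_2$. So the value of $\Lambda$ for these problems is $\beta_2\mp\eps$, and $D$ is unchanged.

If $D=0$, then \eqref{split} and \eqref{unw} finish the proof. If $D>0$, then \eqref{split} and Lemma \ref{lem:block} give the block estimates with
\[
d_0=(\alpha-c)_++\eps,\qquad d_j=(\beta-\beta_j)_++\eps .
\]
We have $s\ne s_1$ because $\beta>\beta_1$. Since $\Lambda=\beta_2$, (C2) and (C3) give $s\ne s_2$ and $s_1+s_2>0$. Finally,
\[
\alpha-c=\alpha_2+\tau-\beta_1<\beta+\sigma-\beta_1=\sigma_1+\sigma_2 .
\]
So $e_0,e_1,e_2>0$ for small $\eps$, and Lemma \ref{lem:sum} applies to all three parts of $T$.
\end{proof}

\end{document}
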